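# A short proof that rates of mixing give recurrence times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Freitas, Luzzatto and Vaienti proved that polynomial or stretched exponential decay of correlations, for an expanding absolutely continuous measure, yields a Gibbs–Markov induced map with a tail of the same type. We give a short self-contained proof. It uses no martingales, no inductive construction of a partition and no existing tower theorem. One argument covers both rates, with or without critical and singular points. It also gives more: correlations $O(n^{-\beta})$ yield a tail $O(n^{-\beta-1}(\log n)^C)$, which is the converse of Young's theorem up to a power of $\log n$.

## 1. Introduction

### 1.1 The theorem and its history

Let $M$ be a compact Riemannian manifold with normalized volume $m$. Let $f:M\to M$ be a Borel map that is a $C^{1+}$ local diffeomorphism outside a closed, possibly empty, set $\mathcal C$. Throughout, $\mu\ll m$ is an ergodic invariant probability measure. We assume it is *expanding*: the function $\phi=\log\|Df^{-1}\|$ is integrable and $\int\phi\,d\mu<0$.

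A *Gibbs–Markov induced map* consists of a ball $\Delta$, a countable partition (mod 0) of $\Delta$ into smoothly embedded balls $U$, and a return time $R\ge1$ that is constant on each $U$. The map $F=f^R$ must send each $U$ onto $\Delta$ as a $C^{1+}$ diffeomorphism. With uniform constants, it must satisfy

$$\|DF^{-1}\|\le\sigma<1,\qquad \left|\log\frac{|\det DF(x)|}{|\det DF(y)|}\right|\le C\,d(Fx,Fy)^\gamma\quad(x,y\in U).$$

Our $\Delta$ will be convex, so $d(x,y)\le C\sigma^{s(x,y)}$, where $s$ is the separation time. The distortion bound above therefore implies its usual separation-time form.

We say that *correlations decay at rate* $\rho$ if

$$\left|\int u\,(v\circ f^n)\,d\mu-\int u\,d\mu\int v\,d\mu\right|\le\rho(n)\,\|u\|_{\rm Lip}\|v\|_\infty \tag{1}$$

for all Lipschitz $u$, bounded $v$ and $n\ge1$. Here $\|u\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant. Decay for Hölder observables of any fixed exponent implies (1), with the same rate up to a constant.

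The main theorem of [AFLV] has two versions.

**Theorem A** (local diffeomorphisms). *Let $\mathcal C=\emptyset$.*

1. *If $\rho(n)=O(n^{-\beta})$ with $\beta>1$, there is a Gibbs–Markov induced map with $m(R>n)=O(n^{-\beta+1})$.*
2. *If $\rho(n)=O(e^{-\tau n^\theta})$ and $d\mu/dm$ is bounded away from zero on its support, there is one with $m(R>n)=O(e^{-\tau'n^{\theta'}})$, where $\theta'=\theta/(\theta+2)$ and $\tau'>0$.*

**Theorem B** (critical and singular points). *If $\mathcal C$ is non-degenerate and $d\mu/dm\in L^p(m)$ for some $p>1$, the same holds with any exponent larger than $-\beta+1$ in part 1, and any $\theta'<\theta/(3\theta+6)$ in part 2.*

The proof in [AFLV] first derives large deviation bounds from a martingale decomposition and the inequalities of Rio and Azuma–Hoeffding. The polynomial case of this step is due to Melbourne [M]. It then quotes a lower bound on the density from [ADL], and the tower constructions and tail estimates of Alves–Luzzatto–Pinheiro [ALP] and Gouëzel [Go]. Those constructions contain most of the difficulty.

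Later work sharpened the probabilistic step while still relying on these towers. For local diffeomorphisms, the large deviation bound of Aimino and Freitas [AF] gives $\theta'=\theta/(\theta+1)$. Bunimovich and Su [BS] improved the polynomial tail to $O(n^{-\beta})$. Alves, Matias and Melbourne [AMM] record this in 2026 as the best available bound. They note that it is one power short of a converse to Young's theorem [Y], in which a tail $n^{-\beta-1}$ gives correlations $n^{-\beta}$.

### 1.2 What is new

Put $d_{\mathcal C}=\min\{1,d(\cdot,\mathcal C)\}$, with $d_{\mathcal C}\equiv1$ if $\mathcal C=\emptyset$. We assume that there are $K,\eta\ge1$, $0<\gamma\le1$ and $0<a\le\frac12$ such that:

**(H1)** Off $\mathcal C$ we have $\|Df^{-1}\|\le Kd_{\mathcal C}^{-\eta}$. Both $u=\phi$ and $u=\log|\det Df|$ satisfy
$$|u(x)-u(y)|\le K\,d(x,y)^\gamma d_{\mathcal C}(x)^{-\eta}\quad\text{whenever } d(x,y)\le d_{\mathcal C}(x)/2 .$$

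**(H2)** $\int d_{\mathcal C}^{-a}\,d\mu<\infty$.

These conditions are automatic in Theorem A. In Theorem B, (H1) follows directly from the non-degeneracy conditions (C1)–(C3) of [AFLV]. The remaining condition (C0) says that $m(d_{\mathcal C}\le s)$ is bounded by a constant times a positive power of $s$. Together with $d\mu/dm\in L^p$ and Hölder's inequality, this gives (H2).

**Theorem 1.** *Assume* (H1) *and* (H2). *There are a Gibbs–Markov induced map and constants $C,n_0$ such that, whenever* (1) *holds,*

$$m(R>n+n_0)\le Ce^{-L/C}+\frac{CL^C}{n}\,\rho\big(\lceil n/L^2\rceil\big)\qquad(n\ge1,\ 1\le L\le\sqrt n). \tag{2}$$

Taking $L$ to be a large multiple of $\log n$, or $L=n^{\theta/(2\theta+1)}$, gives the following.

**Corollary 2.**

1. *If $\rho(n)=O(n^{-\beta})$ with $\beta>0$, then $m(R>n)=O(n^{-\beta-1}(\log n)^{C'})$ for some $C'$.*
2. *If $\rho(n)=O(e^{-\tau n^\theta})$, then $m(R>n)=O(e^{-\tau'n^{\theta/(2\theta+1)}})$ for some $\tau'>0$.*

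This contains Theorems A and B, with no lower bound on the density. For Theorem A(2), note that $\theta/(2\theta+1)\ge\theta/(\theta+2)$ when $\theta\le1$. We check in Section 5 that $\theta>1$ cannot occur when $\mathcal C=\emptyset$.

Section 6 is not needed for these results. It recovers the exponent $\theta/(\theta+1)$ for local diffeomorphisms, and the abstract large deviation theorem of [AFLV]. We do not treat their separate result on exponential tails under decay against $L^1$.

**The idea.** We keep only those contracting inverse branches of a ball $\Delta$ that never meet $\partial\Delta$. Their images are automatically nested or disjoint, so $R$ can be defined in one line. A ball with a random centre has many such branches. We then write down one observable $\Psi$ of negative mean such that every new minimum of its Birkhoff sums forces a return. The tail of $R$ becomes a large deviation probability for $\Psi$, and the maximal ergodic inequality bounds it.

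**Credit.** Lemma 4 is a form of the hyperbolic time argument of [ABV]. Inducing through nested pullbacks appears in Pinheiro [P], and inducing through the natural extension appears in Dobbs [D], among others. Pinheiro deforms a ball to make it nested. We keep the ball round and treat its boundary as one more singular set. The factor $1/n$ in (2) comes from the counting behind Kac's lemma. Lemma 8 begins with Garsia's argument [Ga], and truncating singular observables follows [AFLV].

Beyond basic measure theory and geometry, we use only Birkhoff's theorem and the existence and ergodicity of the natural extension.

We write $S_nu=\sum_{i<n}u\circ f^i$. The letter $C$ denotes large constants independent of $n$, $k$ and $L$.

## 2. The induced map

Choose $A,c>0$ with $\int\max(\phi,-A)\,d\mu<-2c$. Put $\sigma=e^{-c}$ and $b=c\gamma/(2\eta)<c$. By (H2) and dominated convergence, we can fix $\delta\in(0,1)$ so that

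$$\Phi=\max(\phi,-A)+2c+\frac Ab\log^+\frac{\delta}{d_{\mathcal C}}\qquad\text{satisfies}\qquad\int\Phi\,d\mu<0 .$$

We set $\Phi=+\infty$ on $\mathcal C$. Note that $\Phi\ge-A$.

Let $\Delta$ be a closed ball of radius $r$, to be chosen in Section 3. We take $r$ so small that $\Delta$ is a smooth convex disc and

$$8r\le\delta,\qquad K(3r)^\gamma\delta^{-\eta}\le c. \tag{3}$$

A *branch of order* $n\ge0$ is a sequence of $C^1$ maps $g_0,\dots,g_n:\Delta\to M$ with $g_0=\mathrm{id}$ such that, for $1\le k\le n$,

$$f\circ g_k=g_{k-1},\qquad\|Dg_k\|\le\sigma^k,\qquad d_{\mathcal C}\circ g_k\ge\tfrac12\delta e^{-bk},\qquad g_k(\Delta)\cap\partial\Delta=\emptyset . \tag{4}$$

We call $g_n(\Delta)$ a *cell of order* $n$. It has diameter at most $2r\sigma^n$, and $f^n$ maps it onto $\Delta$ as a $C^{1+}$ diffeomorphism. Let $G_n$ be the union of the cells of order $n$. Then $G_0=\Delta$, and dropping the last map of a branch shows that

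$$f(G_{n+1})\subset G_n. \tag{5}$$

**Lemma 3.**

1. *If cells $U,U'$ of orders $n\le n'$ intersect, then $U'\subset U$.*
2. *For $x,y$ in a cell of order $n$, we have $\big|\log|\det Df^n(x)|-\log|\det Df^n(y)|\big|\le C\,d(f^nx,f^ny)^\gamma$.*

*Proof.* (1) Let $g,g'$ be the two branches and let $x\in U\cap U'$. The connected set $g'_{n'-n}(\Delta)$ contains $f^nx\in\Delta$. It either equals $\Delta$ or misses $\partial\Delta$, so it lies in $\Delta$.

Thus $g'_{n'}$ and $g_n\circ g'_{n'-n}$ are continuous right inverses of $f^{n'}$ on $\Delta$, and they agree at $f^{n'}x$. Since $f^{n'}$ is a local diffeomorphism along their images, they agree on an open and closed set. Hence they agree on all of $\Delta$.

(2) For $z,z'\in\Delta$, convexity, (3) and (4) give
$$d(g_kz,g_kz')\le\sigma^kd(z,z')\le d_{\mathcal C}(g_kz)/2.$$
By (H1), the values of $\log|\det Df|$ at $g_kz$ and $g_kz'$ differ by at most $K(2/\delta)^\eta e^{-c\gamma k/2}d(z,z')^\gamma$. Sum over $k$. ∎

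In particular, distinct cells of the same order are disjoint. There are countably many, since they have interior. Define

$$R(x)=\min\{n\ge1:x\in G_n\}\qquad(x\in\Delta),$$

with $\min\emptyset=\infty$. By Lemma 3(1), the set $\{R<\infty\}$ is the disjoint union of the maximal cells of positive order contained in $\Delta$. On each of these cells, $R$ equals its order. Expansion follows from (4), and bounded distortion from Lemma 3(2). **So $f^R$ is a Gibbs–Markov induced map as soon as $R<\infty$ holds $m$-almost everywhere.**

The next lemma produces branches.

**Lemma 4.** *Let $y_0\in G_\ell$. Suppose that, for $1\le k\le t$,*

$$f(y_k)=y_{k-1},\qquad\sum_{i=1}^k\Phi(y_i)\le0,\qquad d(y_k,\partial\Delta)>2r\sigma^{\ell+k}.$$

*Then $y_t\in G_{\ell+t}$.*

*Proof.* By the definition of $\Phi$, the condition on the sums gives

$$\sum_{i=1}^k\phi(y_i)\le-2ck,\qquad \frac Ab\log^+\frac{\delta}{d_{\mathcal C}(y_k)}\le Ak .$$

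The second inequality implies $d_{\mathcal C}(y_k)\ge\delta e^{-bk}$. Let $B_k$ be the closed ball of radius $3r\sigma^k$ about $y_k$. By (3) and (H1),

$$d_{\mathcal C}\ge\tfrac12\delta e^{-bk}\quad\text{and}\quad\phi\le\phi(y_k)+c\qquad\text{on }B_k.$$

Put $\lambda_k=\sigma^\ell\exp\sum_{i=1}^k(\phi(y_i)+c)$, so that $\lambda_k\le\sigma^{\ell+k}$.

Take a branch of order $\ell$ and $z\in\Delta$ with $g_\ell(z)=y_0$. We extend it step by step so that $g_{\ell+k}(z)=y_k$ and $\|Dg_{\ell+k}\|\le\lambda_k$.

Suppose $g_{\ell+k-1}$ is defined. For $z'\in\Delta$, take the unit speed geodesic from $z$ to $z'$ in $\Delta$. Apply $g_{\ell+k-1}$ to it, and lift the resulting path through $f$, starting at $y_k$. While the lift is in $B_k$ its speed is at most $\lambda_k$, so its length is at most $2r\sigma^{\ell+k}<3r\sigma^k$. It therefore stays in the compact set $B_k$, where $f$ is a local diffeomorphism, and it exists to the end.

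Let $g_{\ell+k}(z')$ be its endpoint. Lifts depend continuously on the path, so $g_{\ell+k}$ is continuous. It is then $C^1$, with $\|Dg_{\ell+k}\|\le\lambda_k$. Its image lies within $2r\sigma^{\ell+k}$ of $y_k$, so it is contained in $B_k$ and misses $\partial\Delta$. This proves (4). ∎

## 3. Choosing the ball

**Lemma 5.** *The ball $\Delta$ can be chosen so that:*

1. $\int d(\cdot,\partial\Delta)^{-1/2}\,d\mu<\infty$;
2. $\inf_n\mu(G_n)>0$;
3. *$\mu$-almost every point lies in infinitely many $G_n$.*

*Proof.* Let $\mathbb P$ be the natural extension of $\mu$. This is the shift-invariant ergodic probability on two-sided orbits $(x_i)_{i\in\mathbb Z}$ under which each $x_i$ has law $\mu$.

The sums $T_k=\sum_{i=1}^k\Phi(x_{-i})$, $k\ge0$, tend to $-\infty$ almost surely, so they attain a maximum. Hence almost every orbit has a shift in
$$\Lambda=\{T_k\le0\text{ for all }k\ge1\},$$
and so $\mathbb P(\Lambda)>0$.

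Polar coordinates give a constant $C_0$ such that, for all small $r$, all $x,y\in M$ and $0<s\le2$,

$$m\{p:|d(p,y)-r|\le sr\}\le C_0\,s\,m(B(x,r)). \tag{6}$$

Fix $k_0$ with $2C_0\sum_{k>k_0}\sigma^k<1$. Periodic points are $\mu$-null, because $\mu$ is ergodic and has no atoms. We can therefore fix a small $r$ for which

$$\Lambda'=\Lambda\cap\{d(x_{-k},x_0)>4r\text{ for }1\le k\le k_0\}$$

has positive probability. For each orbit in $\Lambda'$, a set of points $p$ of positive volume satisfies

$$d(p,x_0)<r,\qquad|d(p,x_{-k})-r|>2r\sigma^k\quad\text{for all }k\ge1. \tag{7}$$

Indeed, for $p\in B(x_0,r)$ the conditions with $k\le k_0$ hold automatically. By (6), the remaining conditions exclude less than the full volume of $B(x_0,r)$.

By Fubini's theorem, the event $\Gamma_p=\Lambda\cap\{\text{(7) holds}\}$ has positive probability for a set of $p$ of positive volume. Also, (6) gives $\sup_y\int|d(p,y)-r|^{-1/2}\,dm(p)<\infty$. Hence $\int|d(p,y)-r|^{-1/2}\,d\mu(y)<\infty$ for almost every $p$.

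Choose $p$ with both properties and put $\Delta=\overline B(p,r)$. Since $d(y,\partial\Delta)\ge|d(p,y)-r|$, part 1 holds. On $\Gamma_p$, Lemma 4 with $\ell=0$ gives $x_{-n}\in G_n$ for all $n$. Thus $\mu(G_n)\ge\mathbb P(\Gamma_p)$, which is part 2. Finally, by ergodicity, the $n$-th shift of almost every orbit lies in $\Gamma_p$ for infinitely many $n\ge1$. For these $n$ we have $x_0\in G_n$, which is part 3. ∎

*Remark.* If $M$ has a boundary, add the condition $d(x_0,\partial M)>10r$ to $\Lambda'$ and use only centres $p$ with $d(p,\partial M)>9r$. Boundary points where $f$ is not open count as points of $\mathcal C$. Under the hypotheses of Theorem B, adding $\partial M$ to $\mathcal C$ preserves (H1) and (H2).

Fix this $\Delta$. The next lemma replaces any assumption that the density is bounded below.

**Lemma 6.** *There is $c_1>0$ such that $\mu(G_n\cap f^{-n}E)\ge c_1m(E)$ for all Borel $E\subset\Delta$ and all $n\ge0$.*

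*Proof.* By (5) and invariance, the left side is nonincreasing in $n$. It suffices to bound its limit.

By Lemma 3(2), every cell $U$ of order $n$ satisfies $m(U\cap f^{-n}E)\ge q\,m(U)$, where $q=m(E)/C\le1$. These cells are disjoint and have diameter at most $2r\sigma^n$. For continuous $h\ge0$, uniform continuity therefore gives

$$\liminf_{n\to\infty}\left(\int_{G_n\cap f^{-n}E}h\,dm-q\int_{G_n}h\,dm\right)\ge0 .$$

The expression in brackets is 2-Lipschitz in $h\in L^1(m)$, for every $n$. So the inequality also holds for $h=d\mu/dm$. The limit we want is thus at least $q\inf_n\mu(G_n)$, and Lemma 5(2) applies. ∎

## 4. The tail of $R$ is a large deviation

We make three choices, in this order.

- By Lemma 5(1), choose $\delta'>0$ so small that $\Phi+\frac Ac\log^+\big(\delta'/d(\cdot,\partial\Delta)\big)$ has negative integral.
- Choose $\ell_0$ with $2r\sigma^{\ell_0}<\delta'$.
- Let $O$ be the interior of $\bigcup_{\ell_0<\ell\le n_0}G_\ell$. Boundaries of cells are null, so Lemma 5(3) gives $\mu(O)\to1$ as $n_0\to\infty$. Choose $n_0$ so large that

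$$\Psi=\Phi+\frac Ac\log^+\frac{\delta'}{d(\cdot,\partial\Delta)}+A\,\mathbf 1_{M\setminus O}$$

still has negative integral.

Write $\int\Psi\,d\mu=-4\varepsilon$. We have $\Psi\ge\Phi\ge-A$ everywhere, and $\Psi\ge0$ outside $O$.

**Proposition 7.** *For all $n\ge1$,*

$$m(R>n+n_0)\le\frac Cn\,\mu(S_n\Psi\ge-\varepsilon n).$$

*Proof.* Put $j=\lfloor\varepsilon n/A\rfloor\le n$.

*Step 1: if $S_n\Psi(x)<-\varepsilon n$, then $x\in G_s$ for some $s$ with $j<s\le n+n_0$.*

Let $t\le n$ be the first time with $S_t\Psi(x)<-\varepsilon n$. Since $\Psi\ge-A$, we have $t>j$. Put $y_k=f^{t-k}x$. By minimality of $t$,

$$\sum_{i=1}^k\Psi(y_i)=S_t\Psi(x)-S_{t-k}\Psi(x)<0\qquad(1\le k\le t).$$

This has three consequences.

- Taking $k=1$ gives $y_1\in O$. By (5), $y_0\in G_\ell$ for some $\ell_0\le\ell<n_0$.
- We have $\sum_{i=1}^k\Phi(y_i)\le0$.
- We have $\frac Ac\log^+\big(\delta'/d(y_k,\partial\Delta)\big)\le Ak$. Hence $d(y_k,\partial\Delta)\ge\delta'\sigma^k>2r\sigma^{\ell+k}$.

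Lemma 4 now gives $x=y_t\in G_{t+\ell}$.

*Step 2: counting.* Let $E=\{R>n+n_0\}\subset\Delta$, and put $E_i=G_i\cap f^{-i}E$ for $0\le i\le j$.

A point $x\in E_i$ lies in no $G_s$ with $i<s\le n+n_0$. Otherwise (5) would give $R(f^ix)\le s-i$, contradicting $f^ix\in E$. Hence $E_0,\dots,E_j$ are disjoint. By Step 1, they all lie in $\{S_n\Psi\ge-\varepsilon n\}$. Lemma 6 gives

$$(j+1)\,c_1\,m(E)\le\mu(S_n\Psi\ge-\varepsilon n).$$

Since $j+1\ge\varepsilon n/A$, the proposition follows. ∎

In particular $m(R=\infty)=0$, so $f^R$ is a Gibbs–Markov induced map. We have not yet used decay of correlations.

## 5. Large deviations and the end of the proof

The following lemma holds for any measure-preserving map of a probability space.

**Lemma 8.** *Let $L\ge1$ and $-1\le\psi\le L$. Let $k\ge1$ be an integer, and let $\kappa>0$ and $\xi\ge0$ satisfy*

$$\int_{f^{-k}E}\psi\,d\mu\le-\kappa\,\mu(E)+\xi\qquad\text{for all measurable }E.$$

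*Put $Q(t)=\mu(\sup_{n\ge0}S_n\psi>t)$. Then, for all $t\ge0$,*

$$(L+\kappa)\,Q(t+k)\le L\,Q(t)+\xi, \tag{8}$$

*and consequently*

$$Q(t)\le(1+\kappa/L)^{-\lfloor t/k\rfloor}+\xi/\kappa. \tag{9}$$

*Proof.* Let $W_N=\max_{0\le n\le N}S_n\psi$. Where $W_N>0$ we have $W_N\le\psi+W_N\circ f$. Therefore

$$(W_N-t)^+-(W_N-t)^+\circ f\le\psi\,\mathbf 1_{\{W_N>t\}}.$$

Integrate and let $N\to\infty$. With $X_t=\{\sup_nS_n\psi>t\}$, we get $\int_{X_t}\psi\,d\mu\ge0$.

Since $S_k\psi\ge-k$, we have $f^{-k}X_{t+k}\subset X_t$. The difference of these two sets has measure $Q(t)-Q(t+k)$. Hence

$$0\le\int_{X_t}\psi\,d\mu\le-\kappa\,Q(t+k)+\xi+L\big(Q(t)-Q(t+k)\big).$$

This is (8). It can be rewritten as
$$Q(t+k)-\xi/\kappa\le(1+\kappa/L)^{-1}\big(Q(t)-\xi/\kappa\big),$$
and iterating gives (9). ∎

**Proof of Theorem 1.** It remains to replace $\Psi$ by a Lipschitz function. Put

$$w=\min\{d_{\mathcal C},\,d(\cdot,\partial\Delta)\}^{-a}\ge1 .$$

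By (H2) and Lemma 5(1), $w\in L^1(\mu)$. By (H1), $\Psi\le C(1+\log w)$.

Since $O$ is open, $\Psi-w$ is upper semicontinuous off $\mathcal C\cup\partial\Delta$. It tends to $-\infty$ at that set, and we give it the value $-\infty$ there. An upper semicontinuous function on a compact metric space is a decreasing limit of Lipschitz functions. Monotone convergence therefore gives one Lipschitz function $v$ with

$$\Psi\le v+w,\qquad\int(v+w)\,d\mu\le-3\varepsilon .$$

For $L\ge1$, let $\psi=v+\min(w,L)+2\varepsilon$. The function $s\mapsto\min(s^{-a},L)$ has Lipschitz constant $aL^{1+1/a}$. Thus

$$\int\psi\,d\mu\le-\varepsilon,\qquad-C_1\le\psi\le C_1L,\qquad\|\psi\|_{\rm Lip}\le C_1L^{1+1/a},$$

with $C_1$ independent of $L$.

We have $\psi\ge\Psi+2\varepsilon$ outside $Y=\{\Psi>v+L\}$. On $Y$ we have $\log w\ge L/C-C$, so Markov's inequality gives $\mu(Y)\le Ce^{-L/C}$.

If $S_n\Psi(x)\ge-\varepsilon n$, then either one of $x,\dots,f^{n-1}x$ lies in $Y$, or $S_n\psi(x)\ge\varepsilon n$. By (1), Lemma 8 applies to $\psi/C_1$ for every $k\ge1$, with $\kappa=\varepsilon/C_1$ and $\xi=L^{1+1/a}\rho(k)$. Using (9) with $t=\kappa n/2$, we obtain

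$$\mu(S_n\Psi\ge-\varepsilon n)\le Cn\,e^{-L/C}+Ce^{-n/(CkL)}+CL^{1+1/a}\rho(k).$$

For $L\le\sqrt n$, take $k=\lceil n/L^2\rceil$, so that $n/(kL)\ge L/2$. Proposition 7 now gives (2). ∎

**Why $\theta\le1$ in Theorem A.** If $\mathcal C=\emptyset$, then $f$ is $H$-Lipschitz for some $H\ge2$. Put $s=H^{-2n}$. A covering argument gives a ball $B(x,s)$ of $\mu$-measure at least $s^{\dim M}/C$.

Choose $u\ge0$ equal to 1 on this ball and to 0 outside $B(x,2s)$, with $\|u\|_{\rm Lip}\le2/s$. Let $v$ be the indicator of the complement of $\overline B(f^nx,2H^{-n})$. Then $u\,(v\circ f^n)=0$, while $\int v\,d\mu\ge\frac12$ for large $n$. So (1) forces $\rho(n)\ge e^{-Cn}$ for large $n$, which excludes $\theta>1$.

This completes the proof of Theorems A and B.

## 6. Two complements

### 6.1 The exponent $\theta/(\theta+1)$ for local diffeomorphisms

**Proposition 9.** *If $\mathcal C=\emptyset$ and $\rho(n)=O(e^{-\tau n^\theta})$, the same induced map satisfies $m(R>n)=O(e^{-\tau'n^{\theta/(\theta+1)}})$ for some $\tau'>0$.*

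*Proof.* We replace the logarithmic boundary term in $\Psi$ by a bounded one. Let $\chi(s)=\min\{1,(2-s)^+\}$. For integers $L\ge1$, put

$$\chi_L(z)=\max_{1\le k\le L}\chi\!\left(\frac{d(f^{L-k}z,\partial\Delta)}{\delta'\sigma^k}\right).$$

Lemma 5(1) and Markov's inequality give $\int\chi_L\,d\mu\le C\sqrt{\delta'}$, with $C$ independent of $L$ and $\delta'$.

Choose $\delta'$ small, and then $\ell_0$, $n_0$ and $O$ as in Section 4. Then choose a Lipschitz function $v\ge\Phi+A\mathbf 1_{M\setminus O}$ with nearly the same integral. These choices can be made so that the functions
$$\Psi_L=v\circ f^{L-1}+A\chi_L$$
have integral at most $-2\varepsilon'<0$, for all $L$. They are uniformly bounded, and $\|\Psi_L\|_{\rm Lip}\le e^{CL}$ because $f$ is Lipschitz.

Let $x=f^{L-1}z$. Suppose that $S_n\Psi_L(z)<0$, and that $d(f^ix,\partial\Delta)\ge\delta'\sigma^L$ for $0\le i<n$. Let $t$ be the first time with $S_t\Psi_L(z)<0$, and put $y_k=f^{t-k}x$.

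As in Proposition 7, $\sum_{i=1}^k\Phi(y_i)\le0$ for $k\le t$. The last term of $S_t\Psi_L(z)$ is negative, so $y_1\in O$ and $\chi_L(f^{t-1}z)<1$. The latter gives $d(y_k,\partial\Delta)\ge\delta'\sigma^k$ for $k\le\min(L,t)$. For $L<k\le t$, the same bound holds by assumption. Lemma 4 shows that $x\notin\{R>n+n_0\}$.

Apply Lemma 6 with $n=0$, invariance and Lemma 5(1). Then apply (9) to a fixed multiple of $\Psi_L+\varepsilon'$. For every $k\ge1$, this gives

$$c_1m(R>n+n_0)\le Cn\sigma^{L/2}+\mu(S_n\Psi_L\ge0)\le Cn\sigma^{L/2}+Ce^{-n/(Ck)}+e^{CL}\rho(k).$$

Take $k=\lceil n^{1/(\theta+1)}\rceil$ and $L=\lceil\tau k^\theta/(2C)\rceil$. ∎

### 6.2 The abstract large deviation theorem

Lemma 8 also gives the rates in $n$ obtained by martingale methods in [M], [AFLV], [AF] and [BS].

**Proposition 10.** *Let $f$ preserve a probability $\mu$. Let $u$ be bounded with mean zero, and suppose $|\int u\,(v\circ f^k)\,d\mu|\le\rho(k)\|v\|_\infty$ for all bounded $v$ and $k\ge1$. Then, for each $\kappa>0$,*

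$$\mu\Big(\sup_{N\ge n}\tfrac1N|S_Nu|>2\kappa\Big)=\begin{cases}O(n^{-\beta})&\text{if }\rho(k)=O(k^{-\beta}),\\[2pt] O(e^{-\tau'n^{\theta/(\theta+1)}})\text{ for some }\tau'>0&\text{if }\rho(k)=O(e^{-\tau k^\theta}).\end{cases}$$

*Proof.* We may assume $|u|\le\frac12$ and $\kappa\le\frac12$. Apply Lemma 8 to $\psi=\pm u-\kappa$, with $L=1$ and $\xi=\rho(k)$. The probability in question is at most the sum of the two values of $Q(\kappa n)$.

In the stretched exponential case, use (9) with $k=\lceil n^{1/(\theta+1)}\rceil$.

In the polynomial case, fix $s>0$ with $q=(1+2s)^\beta/(1+\kappa)<1$. Put $t_0=1/s$ and $t_{i+1}=t_i+\lceil st_i\rceil\le(1+2s)t_i$. By (8),

$$t_{i+1}^\beta Q(t_{i+1})\le q\,\big(t_i^\beta Q(t_i)+Cs^{-\beta}\big).$$

So $t_i^\beta Q(t_i)$ is bounded. Since $Q$ is nonincreasing, $Q(t)=O(t^{-\beta})$. ∎

## References

[ABV] J. F. Alves, C. Bonatti, M. Viana, *SRB measures for partially hyperbolic systems whose central direction is mostly expanding*, Invent. Math. 140 (2000), 351–398.

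[ADL] J. F. Alves, C. L. Dias, S. Luzzatto, *Geometry of expanding absolutely continuous invariant measures and the liftability problem*, Ann. Inst. H. Poincaré Anal. Non Linéaire 30 (2013).

[AF] R. Aimino, J. M. Freitas, *Large deviations for dynamical systems with stretched exponential decay of correlations*, arXiv:1812.09742.

[AFLV] J. F. Alves, J. M. Freitas, S. Luzzatto, S. Vaienti, *From rates of mixing to recurrence times via large deviations*, Adv. Math. 228 (2011), 1203–1236. Statements are quoted from arXiv:1007.3771.

[ALP] J. F. Alves, S. Luzzatto, V. Pinheiro, *Markov structures and decay of correlations for non-uniformly expanding dynamical systems*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005), 817–839.

[AMM] J. F. Alves, J. S. Matias, I. Melbourne, *Martingale methods for maximal large deviations and Young towers*, arXiv:2605.05968.

[BS] L. A. Bunimovich, Y. Su, *Maximal large deviations and slow recurrences in weakly chaotic systems*, arXiv:2208.03603.

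[D] N. Dobbs, *On cusps and flat tops*, arXiv:0801.3815.

[Ga] A. M. Garsia, *A simple proof of E. Hopf's maximal ergodic theorem*, J. Math. Mech. 14 (1965), 381–382.

[Go] S. Gouëzel, *Decay of correlations for nonuniformly expanding systems*, Bull. Soc. Math. France 134 (2006), 1–31.

[M] I. Melbourne, *Large and moderate deviations for slowly mixing dynamical systems*, Proc. Amer. Math. Soc. 137 (2009), 1735–1741.

[P] V. Pinheiro, *Expanding measures*, arXiv:0811.2545.

[Y] L.-S. Young, *Recurrence times and rates of mixing*, Israel J. Math. 110 (1999), 153–188.
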